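\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Flux}{\operatorname{Flux}}
\newcommand{\II}{\mathrm{II}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Scalar curvature and the period map for smooth 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The period points of Riemannian metrics on a closed $4$-manifold are dense in the Grassmannian of maximal positive subspaces of the second cohomology. We show that the fundamental group restricts these points once the Yamabe constant is bounded below. On a negatively curved $4$-manifold, such a bound confines the period point to a compact set. On an indefinite $4$-manifold with a homologically essential map to a hyperbolic surface, the periods of positive scalar curvature metrics are not dense, whatever the value of $b^+$. Both results follow from a conformally invariant inequality for integral harmonic $2$-forms, a four-dimensional counterpart of the Kronheimer--Mrowka bound for the Thurston norm. The proof uses families of $\mu$-bubbles and no gauge theory.
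\end{abstract}

\section{Introduction}

Throughout, $X$ is a smooth, closed, connected, oriented $4$-manifold, and cohomology has real coefficients unless we say otherwise. Write $w\cdot w'$ for the intersection pairing on $H^2(X)$, and $H^2(X)_\Z$ for the lattice of integral classes. The self-dual harmonic forms of a metric $g$ span a maximal positive subspace of $H^2(X)$, and this defines the \emph{period map}
\[
\Pi_X:\operatorname{Met}(X)\longrightarrow \Gr^+(H^2(X)).
\]
Let $|w|_g$ be the $L^2$ norm of the harmonic representative of $w$. If $w=w^++w^-$ is the decomposition along $\Pi_X(g)$ and its orthogonal complement, then $|w|_g^2=w^+\cdot w^+-w^-\cdot w^-$. So this norm and the period point determine one another.

Katz \cite{katz} conjectured that $\Pi_X$ is onto. Scaduto \cite{scaduto} proved that its image is always dense, and proved the conjecture when $b^+(X)=1$. The metrics he constructs have long necks. We ask here how much curvature is needed to reach a given period point. Since $\Pi_X$ is conformally invariant, a natural measure is the Yamabe constant $Y(g)$ of the conformal class of $g$. We put
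\[
Y_-(g)=\max\{0,-Y(g)\}.
\]
By the solution of the Yamabe problem, $Y_-(g)$ is the minimum of $\|R^-\|_{L^2}$ over the conformal class, where $R^-=\max\{0,-R\}$ is the negative part of the scalar curvature. Our main result bounds the topology of an integral class by its Hodge norm and $Y_-(g)$.

\begin{theorem}\label{thm:main}
Let $N$ be a closed, connected, oriented manifold of negative sectional curvature with $2\le \dim N\le 5$, and let $c\in H^2(N)$. There is a constant $C=C(N,c)$ with the following property. For every $X$, every continuous map $f:X\to N$, every metric $g$ on $X$ and every $z\in H^2(X)_\Z$,
\begin{equation}\label{eq:main}
|z\cdot f^*c|\;\le\; C\,|z|_g\,\bigl(|z|_g+Y_-(g)\bigr).
\end{equation}
\end{theorem}

The surface $\Sigma_h$ of genus $h\ge2$ covers $\Sigma_2$ with degree $h-1$. Hence there is an absolute constant $C$ such that, if $f:X\to\Sigma_h$ has degree $d$ on a surface dual to $z$, then
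\begin{equation}\label{eq:surface}
(h-1)\,|d|\;\le\; C\,|z|_g\,\bigl(|z|_g+Y_-(g)\bigr).
\end{equation}
This is sharp up to the value of $C$, and there is no such bound for maps to a torus; see Example \ref{ex:ruled}. Note that \eqref{eq:main} is not homogeneous in $z$. Integrality is essential, and because of it the inequality has content for metrics of positive scalar curvature.

The idea of the proof is to make a conformal change after which $R\ge K|F|-1$, where $F$ is the harmonic representative of $z$ and $K$ is large. The volume of the new metric is controlled by $|z|_g$ and $Y_-(g)$. We then slice by stable hypersurfaces until we reach surfaces dual to $f^*c$. Such a surface may have spherical components, for which the Gauss--Bonnet formula normally gives no lower bound on size. But a component on which $F$ has non-zero integral has $\int|F|\ge1$, and the term $K|F|$ then outweighs its Euler characteristic. Each unit of $z\cdot f^*c$ therefore accounts for a definite amount of volume.

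We give two consequences for the period map. In both, $N$ is as in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:proper}
Suppose that $X$ admits a metric of negative sectional curvature, or more generally a map $f:X\to N$ for which $f^*:H^2(N)\to H^2(X)$ is onto. Fix a metric $g_0$ on $X$. There is a constant $C$ such that, for all metrics $g$ and all $w\in H^2(X)$,
\begin{equation}\label{eq:proper}
\frac{|w|_{g_0}}{C(1+Y_-(g))}\;\le\;|w|_g\;\le\; C\,(1+Y_-(g))\,|w|_{g_0}.
\end{equation}
In particular, for each $\Lambda\geq 0$ the periods of the metrics with $Y(g)\ge-\Lambda$ lie in a compact subset of $\Gr^+(H^2(X))$.
\end{theorem}

When $X$ is indefinite, the linear dependence on $Y_-(g)$ is optimal. It is attained by the stretching families of \cite{scaduto}; see Example \ref{ex:stretch}.

\begin{theorem}\label{thm:psc}
Suppose that $X$ is indefinite and admits a map $f:X\to N$ which is non-zero on $H^2$. For each $\Lambda\ge0$ there is a non-empty open subset of $\Gr^+(H^2(X))$ over which every metric has $Y(g)<-\Lambda$. In particular, the periods of positive scalar curvature metrics on $X$ are not dense.
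\end{theorem}

The hypothesis of Theorem \ref{thm:psc} survives connected sum with any $4$-manifold. It holds, for instance, for
\[
(\Sigma_h\times S^2)\,\#\,k\,\mathbb{CP}^2\,\#\,l\,\overline{\mathbb{CP}}^2,\qquad h\ge2,\quad k,l\ge0.
\]
These manifolds carry positive scalar curvature \cite{gl,sy}, and they realize all values $b^\pm\ge1$.

Earlier restrictions of this kind come from the Dirac operator. If $a$ is a Seiberg--Witten monopole class, then LeBrun's estimate gives $4\pi\sqrt2\,|a^+|_g\le Y_-(g)$; see \cite{lebrun-pol,lebrun-convex}. When $b^+=1$, the version of this estimate for chambers excludes open sets of period points from carrying positive scalar curvature, for example on $\Sigma_h\times S^2$. When $b^+>1$, a manifold with positive scalar curvature has no non-torsion monopole classes. The index argument of Gursky and LeBrun \cite{gursky-lebrun} still applies, but it excludes only the walls $a^+=0$ for certain characteristic classes $a$, and these have codimension $b^+$. Theorem \ref{thm:proper} says that on a negatively curved $4$-manifold \emph{every} class obeys an estimate of the monopole type, up to constants. This includes the hyperbolic manifolds of Agol and Lin \cite{agol-lin}, whose Seiberg--Witten invariants vanish.

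In dimension three, Kronheimer and Mrowka \cite{km} bounded the Thurston norm by the product of the harmonic norm and the $L^2$ norm of scalar curvature, and Stern \cite{stern} gave a proof without gauge theory. For hyperbolic $3$-manifolds, Theorem \ref{thm:main} contains their inequality up to a constant; see Example \ref{ex:km}. Gromov's conjectured bound for the simplicial volume by $\int (R^-)^{n/2}$ was recently proved in \cite{oa1}, building on \cite{oa2}. That bound concerns the fundamental class, and it places no condition on the period point. We use two devices that appear in these papers. The first is an ordered family of $\mu$-bubbles whose speed enters both the curvature identity and the volume estimate \cite{oa1}. The second is an auxiliary parameter manifold that turns a cohomological pairing into a question about a map to Euclidean space \cite{oa2}. The slicing method itself is due to Schoen and Yau \cite{sy} and Gromov \cite{gromov}. The main theorems of \cite{oa1,oa2} are not used.

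Our results say nothing about simply connected manifolds. We expect that \eqref{eq:main} holds for every $X$, with an absolute constant and with the Gromov norm of the Poincar\'e dual of $z$ on the left, but we do not prove this. The restriction $\dim N\le5$ comes from the regularity theory of minimizing hypersurfaces.

\medskip
\noindent\textbf{Conformal systoles}

\smallskip
\noindent The conformal systole $\operatorname{conf}_2(X,g)$ is the minimum of $|z|_g$ over the non-zero integral classes $z$. Its supremum over all metrics was studied in \cite{katz,scaduto}. Its infimum is zero whenever $X$ is indefinite. Theorem \ref{thm:proper} shows that a small conformal systole can force negative scalar curvature.

\begin{corollary}
Let $X$ be as in Theorem \ref{thm:proper}, with $b_2(X)>0$. There is a constant $c_X>0$ such that $\operatorname{conf}_2(X,g)\ge c_X/(1+Y_-(g))$ for every metric $g$.
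\end{corollary}

\noindent\textbf{Outline\;\;} Section \ref{sec:flux} makes the conformal change and states Proposition \ref{prop:flux}, which bounds the flux of an integral $2$-form by a volume. That proposition is proved in Appendix \ref{appendix}. In Section \ref{sec:targets} we construct the data it requires from a map to $N$, prove the three theorems, and give examples.

\section{Flux and volume}\label{sec:flux}

Our Laplacian is $\Delta=\operatorname{div}\nabla$. We begin with the conformal change. As in \cite{gursky-lebrun}, the point is that in dimension four $R-K|F|$ obeys the same transformation law as $R$.

\begin{lemma}\label{lemma:conformal}
Let $g$ be a metric and $F$ a $2$-form on $X$, and let $K,\epsilon>0$. There is a metric $g'$ conformal to $g$ such that
\[
R_{g'}\ge K|F|_{g'}-1,\qquad \Vol(X,g')^{1/2}\le K\|F\|_{L^2(g)}+\|R_g^-\|_{L^2(g)}+\epsilon.
\]
\end{lemma}

\begin{proof}
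Choose a smooth positive function $W\ge K|F|_g+R_g^-$ whose $L^2$ norm is at most the right side of the second inequality. The equation
\[
-6\Delta u+u^3=Wu
\]
has the constants $\sqrt{\min W}$ and $\sqrt{\max W}$ as a subsolution and a supersolution, so it has a smooth positive solution. For $g'=u^2g$ we get
\[
R_{g'}=u^{-3}(-6\Delta u+R_gu)=u^{-2}(W+R_g)-1\ge K|F|_{g'}-1.
\]
Multiplying the equation by $u$ and integrating gives $\int u^4\le\int Wu^2$. Hence $\int u^4\le\int W^2$.
\end{proof}

For a metric $g$ and a smooth function $\psi$ on a manifold, Perelman's weighted scalar curvature \cite{perelman} is
\[
P(g,\psi)=R_g-2\Delta\psi-|d\psi|^2.
\]
Let $M$ be an oriented $(n+2)$-manifold without boundary, $F$ a closed $2$-form on $M$, and $\Phi:M\to\R^n$ a smooth map under which some neighborhood of $0$ has compact preimage. Define $\Flux(F,\Phi)$ to be the integral of $F$ over the preimage of a regular value close to $0$. This number is unchanged by homotopies whose zeros stay in a fixed compact set. We write $|\Phi|_\infty=\max_k|\Phi_k|$.

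\begin{prop}\label{prop:flux}
Let $2\le n\le5$, and let $(M,g)$ be an oriented Riemannian $(n+2)$-manifold without boundary. Let $\psi$ be a smooth function and $F$ a closed $2$-form with integral periods. Let $\kappa:(-T,T)\to\R$ be an increasing diffeomorphism, with $T<\infty$, and let $\Phi:M\to\R^n$ be a smooth map for which $\{|\Phi|_\infty\le T+1\}$ is compact.

Let $K\ge16\pi$ and $B\ge1$, and let $E\subset M$ be closed. Suppose that for every $s\in[-1,1]^n$ the functions $h_k=\kappa(\Phi_k+s_k)$ satisfy
\begin{equation}\label{eq:hyp}
P(g,\psi)+\sum_{k=1}^n\Bigl(\tfrac12h_k^2-2|dh_k|\Bigr)\;\ge\;K|F|+n-B\,\mathbf 1_E
\end{equation}
wherever all of them are defined. Then
\[
K\,|\Flux(F,\Phi)|\le 2B^{n+1}\Vol(E).
\]
\end{prop}

To apply the proposition we need a weight $\psi$ whose contribution to $P$ pays for the derivative of $\Phi$. We also need $E$ to have small volume. Both must be arranged with no control on the geometry of $X$ other than that given by Lemma \ref{lemma:conformal}.

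\section{Negatively curved targets}\label{sec:targets}

Let $N$ be as in Theorem \ref{thm:main}, scaled so that its sectional curvature is at most $-1$. Write $n=\dim N$ and $\Gamma=\pi_1(N)$, and let $\widetilde N$ be the universal cover. In Subsection \ref{subsec:colors} we divide the directions in $\widetilde N$, as seen from a cycle dual to $c$, among $n+1$ colors. In Subsection \ref{subsec:proof} we diffuse these colors over a cover of $X$ and prove Theorem \ref{thm:main}. The other two theorems are deduced in Subsection \ref{subsec:periods}, and Subsection \ref{subsec:examples} contains the examples.

\begin{lemma}\label{lemma:cycle}
The space $H^2(N)$ is spanned by the Poincar\'e duals of classes $\iota_*[A]$, where $A$ is a closed oriented $(n-2)$-manifold and $\iota:A\to N$ is a smooth map with $\iota^*TN$ trivial.
\end{lemma}

\begin{proof}
Let $N'$ be the homotopy fiber of $w_2(N):N\to K(\Z/2,2)$. The map $N'\to N$ has fiber $\mathbb{RP}^\infty$, so it is an isomorphism on rational homology. By Thom's theorem, $H_{n-2}(N';\Q)$ is spanned by maps of closed oriented manifolds. Project such a map to $N$ and smooth it. The pullback of $TN$ is then a spin bundle of rank $n$ over a manifold of dimension $n-2\le3$, and so it is trivial.
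\end{proof}

It suffices to prove Theorem \ref{thm:main} when $c$ is dual to such a class. Fix $\iota:A\to N$, a metric on $A$, and an oriented orthonormal frame of $\iota^*TN$. Until the end of Subsection \ref{subsec:proof}, the letter $C$ denotes constants that depend only on $N$ and these choices.

\subsection{Coloring directions}\label{subsec:colors}

For $p,y\in\widetilde N$ set
\[
u(p,y)=\frac{\exp_p^{-1}(y)}{\sqrt{1+d(p,y)^2}}\in T_p\widetilde N.
\]
This is minus the gradient in $p$ of $\sqrt{1+d(p,y)^2}$. By Hessian comparison, its covariant derivative in $p$ is bounded independently of $y$. Write
\[
(y|y')_p=\tfrac12\bigl(d(p,y)+d(p,y')-d(y,y')\bigr)
\]
for the Gromov product, which is at most $\min\{d(p,y),d(p,y')\}$. If $(y|y')_p\ge1$, then comparison with the hyperbolic law of cosines bounds the angle at $p$ between $y$ and $y'$ by $Ce^{-(y|y')_p}$. Also $1-|u(p,y)|\le C(1+d(p,y))^{-2}$. Therefore, for all $p,y,y'$,
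\begin{equation}\label{eq:visual}
|u(p,y)-u(p,y')|\le C\bigl(1+(y|y')_p\bigr)^{-2}.
\end{equation}
We also use the standard fact that the distance from $p$ to the segment $[y,y']$ is at most $(y|y')_p+C$.

Let $\widehat A\to A$ be the pullback of the covering $\widetilde N\to N$, and write $\iota:\widehat A\to\widetilde N$ for the equivariant lift. For $a\in\widehat A$ we use the frame to regard $u(a,y):=u(\iota(a),y)$ as a vector in $\R^n$. Let $e_0,\dots,e_n\in\R^n$ be unit vectors at the vertices of a regular simplex. Then $\sum e_i=0$, and $\max_i\langle u,e_i\rangle\ge|u|/n$ for all $u\in\R^n$.

Roughly, $y$ has color $i$ as seen from $a$ if $e_i$ is the vertex closest to $u(a,y)$. The next lemma modifies this rule, using a random parameter $\omega$, so that a finite set of points rarely shows all the colors at once.

\begin{lemma}\label{lemma:colors}
There are $\Gamma$-invariant functions $\theta_0,\dots,\theta_n:\widehat A\times\widetilde N\to[0,1]$, depending measurably on $\omega\in[0,1]^n$, with the following properties.
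\begin{enumerate}
\item[(i)] Each $\theta_i$ is smooth in $a$, its $a$-derivatives of each order are bounded uniformly in $(a,y,\omega)$, and
\[
|d_a\theta_i|\le C\theta_i^{47/48},\qquad|\Delta_a\theta_i|\le C\theta_i^{23/24}.
\]
\item[(ii)] $\max_i\theta_i=1$ everywhere.
\item[(iii)] If $\theta_i(a,y)>0$ and $|u(a,y)|\ge1/2$, then $\langle u(a,y),e_i\rangle>1/25$.
\item[(iv)] For all $y_0,\dots,y_n\in\widetilde N$,
\[
\int_{[0,1]^n}\int_{\widehat A}\;\prod_{i=0}^n\theta_i(a,y_i)\,da\,d\omega\le C.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon=1/200$. Cover $A$ by finitely many open balls $B_j$, so small that $u(\cdot,y)$ varies by at most $\epsilon$ on each lift of $B_j$, for every $y$. Let $\chi_j$ be a partition of unity with $\chi_j$ compactly supported in $B_j$. If $a\in\widehat A$ lies over $B_j$, let $a^j$ be the center of the lift of $B_j$ containing $a$, and round each coordinate down to define
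\[
m_j(a,y)=\bigl\lfloor u(a^j,y)/\epsilon+\omega\bigr\rfloor\in\Z^n.
\]
Otherwise put $m_j(a,y)=0$. We call $m(a,y)=(m_j(a,y))_j$ the \emph{label} of $y$ at $a$. All labels belong to a finite set $\mathcal M$ which is independent of $\omega$.

For $b\in[0,\epsilon]^{n+1}$ and $m\in\mathcal M$, define smooth functions on $A$ by
\[
\lambda^m_i=b_i+\epsilon\sum_j\chi_j\,\langle m_j,e_i\rangle,\qquad i=0,\dots,n.
\]
Fix $m,m'\in\mathcal M$ and a partition $\{0,\dots,n\}=I\sqcup I'$, where a part may be empty. Call $b$ \emph{bad} if at some point of $A$ the numbers $\lambda_i^m$, $i\in I$, have a common value, and so do the numbers $\lambda_i^{m'}$, $i\in I'$. A bad $b$ is determined by the point and the two values. So the bad $b$ lie in the image of a smooth map $A\times\R^2\to\R^{n+1}$. This image has measure zero, because $\dim A=n-2$. Fix a $b$ which is not bad for any $m,m',I$. By compactness there is $\eta\in(0,\epsilon)$ with the following property.
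\begin{enumerate}
\item[$(*)$] There are no $m,m',I$ and point of $A$ at which the $\lambda_i^m$, $i\in I$, are within $\eta$ of each other and the $\lambda_i^{m'}$, $i\in I'$, are within $\eta$ of each other.
\end{enumerate}
Write $\lambda_i(a,y)=\lambda_i^{m(a,y)}(a)$. Choose a smooth $\beta:\R\to[0,1]$ which is $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$, and define
\[
\theta_i=\prod_{l=0}^n\beta\Bigl(\frac{\lambda_i-\lambda_l}{\eta}\Bigr)^{48}.
\]
Thus $\theta_i=1$ if $\lambda_i=\max_l\lambda_l$, and $\theta_i>0$ only if $\lambda_i>\max_l\lambda_l-\eta$. The first of these statements is (ii).

For fixed $y$ and $\omega$, the functions $\lambda_i(\cdot,y)$ agree locally with the $\lambda_i^m$ for a single $m\in\mathcal M$, since $m_j$ jumps only outside the support of $\chi_j$. So $\theta_i$ is the $48$th power of a function with values in $[0,1]$ and uniformly bounded $a$-derivatives. This gives (i). Next, $|\lambda_i-\langle u,e_i\rangle|\le(2+\sqrt n)\epsilon\le5\epsilon$. If $\theta_i>0$ and $|u|\ge1/2$, it follows that
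\[
\langle u,e_i\rangle\ge |u|/n-11\epsilon\ge\tfrac1{10}-\tfrac{11}{200}>\tfrac1{25},
\]
which is (iii).

For (iv), suppose that $\prod_i\theta_i(a,y_i)\ne0$. If all the Gromov products $(y_i|y_l)_{\iota(a)}$ with $i\ne l$ were large, then by \eqref{eq:visual} all the $u(a,y_i)$ would lie within $1/25$ of $u(a,y_0)$, and they would have length at least $1/2$. By (iii), $\langle u(a,y_0),e_i\rangle$ would be positive for every $i$, contradicting $\sum e_i=0$. So $\iota(a)$ lies within a bounded distance of one of the segments $[y_i,y_l]$.

Fix such a segment, and let $q(\tau)$ be its point at distance $\tau$ from $y_i$. For each $r$ put $\tau_r=(y_r|y_l)_{y_i}$. The triangle inequality gives
\begin{equation}\label{eq:ends}
(y_r|y_i)_{q(\tau)}\ge\tau-\tau_r,\qquad (y_r|y_l)_{q(\tau)}\ge\tau_r-\tau.
\end{equation}
Let $\tau$ be an integer, and let $\iota(a)$ be within a bounded distance of $q(\tau)$. By \eqref{eq:visual} and \eqref{eq:ends}, for each $r$ there is an endpoint $y'\in\{y_i,y_l\}$ such that
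\[
|u(a^j,y_r)-u(a^j,y')|\le C(1+|\tau-\tau_r|)^{-2}
\]
for all $j$ with $a$ over $B_j$. Hence $y_r$ and $y'$ have the same label at $a$, except for a set of $\omega$ of measure at most $C(1+|\tau-\tau_r|)^{-2}$. Outside the union of these $n+1$ sets, the points $y_0,\dots,y_n$ have at most two labels at $a$. Partitioning the indices by label and applying $(*)$, we see that then $\prod_r\theta_r(a,y_r)=0$.

The preimage in $\widehat A$ of a ball of bounded radius in $\widetilde N$ has bounded volume, because $\Gamma$ acts properly and cocompactly on both spaces. So the segment contributes at most
\[
C\sum_{r=0}^n\;\sum_{\tau\in\Z}(1+|\tau-\tau_r|)^{-2}\le C
\]
to the integral in (iv). Summing over the pairs $(i,l)$ completes the proof.
\end{proof}

\subsection{Diffusion and the proof of Theorem \ref{thm:main}}\label{subsec:proof}

\begin{prop}\label{prop:volume}
Let $c$ be dual to $\iota_*[A]$, and let $f:X\to N$ be continuous. Let $F$ be a closed form representing $z\in H^2(X)_\Z$. If $K\ge16\pi$ and $g$ is a metric with $R_g\ge K|F|_g-1$, then
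\[
K\,|z\cdot f^*c|\le C\,\Vol(X,g).
\]
\end{prop}

\begin{proof}
We may assume that $f$ is smooth and transverse to $\iota$. Let $\widehat X\to X$ be the pullback of $\widetilde N\to N$, which may be disconnected, and let $\widehat f:\widehat X\to\widetilde N$ be the equivariant lift. Put
\[
M=(\widehat X\times\widehat A)/\Gamma.
\]
This is a covering of $X\times A$, of dimension $n+2$. Give it the product metric $g_M$, and pull $F$ back to it. Then $R_{g_M}\ge K|F|-C$. Using the frame, define
\[
v:M\to\R^n,\qquad v(x,a)=\exp_{\iota(a)}^{-1}\widehat f(x).
\]
The map $v$ is proper and has $0$ as a regular value. Its zero set projects diffeomorphically onto $\{(x,a)\in X\times A: f(x)=\iota(a)\}$. Therefore
\begin{equation}\label{eq:fluxv}
|\Flux(F,v)|=|z\cdot f^*c|.
\end{equation}
We have no bound on $dv$. We will replace $v$ by a map to which Proposition \ref{prop:flux} applies. As in the barycenter method \cite{bcg}, and as in \cite{oa1,oa2}, we first replace the point $\widehat f(x)$ by a probability measure.

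\medskip
\noindent\textbf{Step 1: diffusion.\;\;} Choose $\xi\in C_c^\infty(\widehat X)$ with $\xi\geq0$ and $\sum_\gamma\xi\circ\gamma^{-1}=1$. Let
\[
G=(1-\Delta)^{-1}\xi=\int_0^\infty e^{-t}e^{t\Delta}\xi\,dt,\qquad G_\gamma=G\circ\gamma^{-1}.
\]
The heat kernel of $X$ is the sum of the translates of the heat kernel of $\widehat X$. Hence
\begin{equation}\label{eq:G}
G_\gamma\ge0,\qquad\sum_\gamma G_\gamma=1,\qquad\Delta G_\gamma\le G_\gamma.
\end{equation}
There is also a constant $L_0$, depending on $X$, $g$, $f$ and $\xi$, such that $|dG_\gamma|\le L_0G_\gamma$. Indeed, $G$ is positive on the components that meet the support of $\xi$, and zero on the others. Near that support the bound holds by compactness. Elsewhere $\Delta G=G$, and the bound follows from the Harnack inequality and interior estimates, which are uniform on a cover of a closed manifold. Interior estimates also show that $\sum_\gamma G_\gamma$ converges absolutely in every local $C^k$ norm.

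Fix $o\in\widetilde N$, and define smooth functions on $M$ by
\[
\bar p_i(x,a)=\sum_\gamma G_\gamma(x)\,\theta_i(a,\gamma o),\qquad i=0,\dots,n.
\]
If $D\subset\widehat X$ is a fundamental domain, then
\[
\int_M\prod_i\bar p_i=\int_D\;\sum_{\gamma_0,\dots,\gamma_n}\;\prod_iG_{\gamma_i}(x)\int_{\widehat A}\prod_i\theta_i(a,\gamma_io)\,da\;dx.
\]
By Lemma \ref{lemma:colors}(iv) and \eqref{eq:G}, the average of this quantity over $\omega$ is at most $C\Vol(X,g)$. From now on we fix an $\omega$ for which
\begin{equation}\label{eq:product}
\int_M\prod_i\bar p_i\le C\Vol(X,g).
\end{equation}

\noindent\textbf{Step 2: the map and the weight.\;\;} Let $\delta\in(0,1)$, to be chosen in Step 4. Put $p_i=\bar p_i+\delta$ and
\[
\Phi_k=\log\frac{p_k}{p_0}\quad(1\le k\le n),\qquad\psi=\frac1{n+1}\sum_{i=0}^n\log p_i.
\]
We have $p_i\le2$, and $\max_ip_i\ge1/(n+1)$ by Lemma \ref{lemma:colors}(ii). So for every $i$,
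\begin{equation}\label{eq:plower}
p_i\ge\frac{e^{-2|\Phi|_\infty}}{n+1}.
\end{equation}
By Lemma \ref{lemma:colors}(i), \eqref{eq:G} and Jensen's inequality,
\[
\Delta p_i\le p_i+Cp_i^{23/24},\qquad|dp_i|\le L_0\,p_i+Cp_i^{47/48}.
\]
With \eqref{eq:plower}, these give
\begin{equation}\label{eq:logs}
-\Delta\log p_i\ge|d\log p_i|^2-Ce^{|\Phi|_\infty/12},\qquad|d\Phi_k|\le L\,e^{|\Phi|_\infty/24}.
\end{equation}
Here $L\ge1$ depends on $L_0$, but not on $\delta$. By the Cauchy--Schwarz inequality,
\[
|d\psi|^2\le\frac1{n+1}\sum_i|d\log p_i|^2,\qquad\sum_k|d\Phi_k|^2\le(n+1)\sum_i|d\log p_i|^2.
\]
Since $(n+1)^2\le36$, we conclude that
\begin{equation}\label{eq:gain}
P(g_M,\psi)\ge K|F|+\frac1{36}\sum_k|d\Phi_k|^2-Ce^{|\Phi|_\infty/12}.
\end{equation}
The constant in \eqref{eq:gain} does not involve $L$.

\medskip
\noindent\textbf{Step 3: the curvature inequality.\;\;} Write $\langle t\rangle=\sqrt{1+t^2}$, and let $\kappa$ be the maximal solution of
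\[
\kappa'=\frac{\langle\kappa\rangle}{12}+\frac{\langle\kappa\rangle^{3/2}}{32nL},\qquad\kappa(0)=0.
\]
It is odd and blows up in finite time, so it is an increasing diffeomorphism $(-T,T)\to\R$. The number $T$ does not depend on $\delta$. By comparison, $\langle\kappa(t)\rangle\ge\cosh(t/12)$.

Let $s\in[-1,1]^n$ and $h_k=\kappa(\Phi_k+s_k)$. At a point where all the $h_k$ are defined, put $\rho=\max_k\langle h_k\rangle$. Then
\begin{equation}\label{eq:rho}
e^{|\Phi|_\infty/12}\le3\rho,
\end{equation}
and so $|d\Phi_k|\le2L\rho^{1/2}$ by \eqref{eq:logs}. It follows that
\[
2|dh_k|\le\frac16\langle h_k\rangle|d\Phi_k|+\frac{\rho^2}{8n}\le\frac1{36}|d\Phi_k|^2+\frac14\langle h_k\rangle^2+\frac{\rho^2}{8n}.
\]
Combining this with \eqref{eq:gain} and \eqref{eq:rho}, we obtain
\[
P(g_M,\psi)+\sum_k\Bigl(\tfrac12h_k^2-2|dh_k|\Bigr)\ge K|F|+\frac{\rho^2}8-C\rho-\frac n2.
\]
Choose $B\geq1$, depending only on this constant $C$ and on $n$, such that $\rho^2/8-C\rho-n/2$ is always at least $n-B$, and is at least $n$ when $\rho\ge B$. By \eqref{eq:rho}, the hypothesis \eqref{eq:hyp} holds with
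\[
E=\bigl\{e^{|\Phi|_\infty/12}\le3B\bigr\}.
\]

\noindent\textbf{Step 4: the choice of $\delta$.\;\;} By \eqref{eq:plower}, on $E$ every $p_i$ is at least $c_1=(3B)^{-24}/(n+1)$. Choose $\delta$ so that
\[
2\delta\le c_1,\qquad 2\delta(n+1)<e^{-2(T+1)}.
\]
Then $\bar p_i\ge c_1/2$ on $E$, and \eqref{eq:product} gives
\begin{equation}\label{eq:volE}
\Vol(E)\le C\Vol(X,g).
\end{equation}

It remains to compare $\Phi$ with $v$. We claim that outside a compact subset of $M$,
\begin{equation}\label{eq:far}
\langle v,e_l\rangle\le0\quad\Longrightarrow\quad p_l\le2\delta.
\end{equation}
By equivariance and the locally uniform convergence of $\sum G_\gamma$, there is a radius $r$ such that, for every $x$, the $\gamma$ with $d(\gamma o,\widehat f(x))>r$ have total weight $\sum G_\gamma(x)\le\delta$. Let $|v(x,a)|$ be large compared with $r$, and let $d(y,\widehat f(x))\le r$. Then $|u(a,y)|\ge1/2$, and by \eqref{eq:visual} the vector $u(a,y)$ is within $1/25$ of $v/\sqrt{1+|v|^2}$. If $\langle v,e_l\rangle\le0$, then $\theta_l(a,y)=0$ by Lemma \ref{lemma:colors}(iii). This proves \eqref{eq:far}.

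At a point outside this compact set, choose $l$ with $\langle v,e_l\rangle\le0$, and $i$ with $p_i\ge1/(n+1)$. By \eqref{eq:far} we have $p_l\le 2\delta$ and $\langle v,e_i\rangle>0$. Thus
\[
\log p_i-\log p_l>2(T+1),\qquad\langle v,e_i\rangle-\langle v,e_l\rangle>0.
\]
The first inequality shows that $|\Phi|_\infty>T+1$ at this point, so $\{|\Phi|_\infty\le T+1\}$ is compact. The two together show that no convex combination of $\Phi$ and $(\langle v,e_k-e_0\rangle)_{k=1}^n$ vanishes there. The latter map is $v$ followed by a linear isomorphism. So $|\Flux(F,\Phi)|=|z\cdot f^*c|$ by \eqref{eq:fluxv}. Proposition \ref{prop:flux} and \eqref{eq:volE} now give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:cycle} we may take $c$ dual to $\iota_*[A]$, and we may assume $z\ne0$. Both sides of \eqref{eq:main} are conformally invariant, so we may also assume $\|R_g^-\|_{L^2}=Y_-(g)$. Let $F$ be the harmonic representative of $z$, and set
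\[
K=16\pi+Y_-(g)/|z|_g.
\]
Lemma \ref{lemma:conformal}, with $\epsilon=16\pi|z|_g$, gives a metric $g'$ with $R_{g'}\ge K|F|_{g'}-1$ and $\Vol(X,g')\le4K^2|z|_g^2$. By Proposition \ref{prop:volume},
\[
|z\cdot f^*c|\le4CK|z|_g^2=4C\,|z|_g\bigl(16\pi|z|_g+Y_-(g)\bigr).\qedhere
\]
\end{proof}

\subsection{The period map and the proofs of Theorems \ref{thm:proper} and \ref{thm:psc}}\label{subsec:periods}

In this subsection constants may depend on $X$, $f$ and $g_0$, but not on $g$. Every Hodge norm is its own dual under the intersection pairing:
\begin{equation}\label{eq:selfdual}
|w|_g=\max\{w\cdot w' : |w'|_g\le1\}.
\end{equation}
Since the pairing is unimodular, the Euclidean lattice $(H^2(X)_\Z,|\cdot|_g)$ is isometric to its dual.

\begin{proof}[Proof of Theorem \ref{thm:proper}]
We may assume $b=b_2(X)>0$. Apply Theorem \ref{thm:main} to finitely many classes whose pullbacks span $H^2(X)$. This gives
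\begin{equation}\label{eq:lattice}
|z|_{g_0}\le C|z|_g\bigl(|z|_g+Y_-(g)\bigr),\qquad z\in H^2(X)_\Z.
\end{equation}
The left side has a positive lower bound for $z\ne0$. Hence the shortest non-zero vector of the lattice has $g$-length at least $1/(C(1+Y_-(g)))$. By the transference theorem \cite{banaszczyk}, the first successive minimum of a rank $b$ lattice times the last successive minimum of its dual is at most $b$. So there are linearly independent integral classes $z_1,\dots,z_b$ with $|z_i|_g\le r$, where $r=C(1+Y_-(g))$ and $C\geq1$.

Let $w\in H^2(X)$ have $|w|_g=r$. Write $w=z+\sum t_iz_i$ with $z$ integral and $|t_i|\le1$. Then $|z|_g\le(b+1)r$. Applying \eqref{eq:lattice} to $z$ and to each $z_i$ gives $|w|_{g_0}\le Cr^2=Cr|w|_g$. By homogeneity this is the first inequality in \eqref{eq:proper}. The second follows from \eqref{eq:selfdual} for $g$ and $g_0$.

Finally, suppose $Y(g)\ge-\Lambda$. Every $w\in\Pi_X(g)$ satisfies
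\[
w\cdot w=|w|_g^2\ge C^{-2}(1+\Lambda)^{-2}|w|_{g_0}^2.
\]
The $b^+(X)$-dimensional subspaces on which $w\cdot w$ has this lower bound form a compact subset of $\Gr^+(H^2(X))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psc}]
Choose $c$ with $f^*c\ne0$. An indefinite unimodular lattice contains a non-zero vector of square zero, and such vectors then span it rationally. So there is an integral class $z$ with $z\cdot z=0$ and $z\cdot f^*c\ne0$. By Theorem \ref{thm:main}, there is $\epsilon>0$ such that $|z|_g\ge\epsilon$ whenever $Y(g)\ge-\Lambda$.

Each $H\in\Gr^+(H^2(X))$ defines a norm $|\cdot|_H$ by the formula in the introduction. The set $\{H:|z|_H<\epsilon\}$ is open. It is non-empty, because for every $t>0$ some isometry of the real intersection form sends $z$ to $tz$. Every metric with period in this set has $Y(g)<-\Lambda$.
\end{proof}

\subsection{Examples}\label{subsec:examples}

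\begin{example}\label{ex:ruled}
Let $X=\Sigma_h\times S^2$, and let $z$ be dual to $\Sigma_h\times\{pt\}$. Give the factors constant curvature and areas $\tau$ and $1$. Then $|z|_g^2=\tau$ and $R_g=8\pi(1-(h-1)/\tau)$. For $0<\tau\le h-1$ this metric is a Yamabe minimizer, and
\[
h-1=|z|_g\Bigl(|z|_g+\frac{Y_-(g)}{8\pi}\Bigr).
\]
So both terms in \eqref{eq:surface} are needed, and the dependence on $h$ is optimal. On $T^2\times S^2$, by contrast, the product metrics have positive scalar curvature for all $\tau$, and $|z|_g\to0$ as $\tau\to0$. Theorem \ref{thm:main} therefore fails for flat targets.
\end{example}

\begin{example}\label{ex:stretch}
Let $X$ be indefinite and as in Theorem \ref{thm:proper}. Let $\Sigma\subset X$ be a connected surface dual to a non-zero integral class $z$ of square zero. As in \cite{scaduto}, let $g(r)$ be obtained by inserting a product neck of length $r\ge1$ along the boundary $\Sigma\times S^1$ of a tubular neighborhood. The scalar curvature stays bounded and the volume is $O(r)$, so $Y_-(g(r))=O(r^{1/2})$. The class $z$ is represented by a form $\varphi(t)\,dt\wedge d\theta$ on the neck with $\varphi=O(1/r)$, so $|z|_{g(r)}=O(r^{-1/2})$. Thus $|z|_{g(r)}(1+Y_-(g(r)))$ is bounded, and the rate in \eqref{eq:proper} is attained. The theorem also shows that $-Y(g(r))$ is comparable to $r^{1/2}$ for large $r$.
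\end{example}

\begin{example}\label{ex:km}
Let $N$ be a closed oriented hyperbolic $3$-manifold, with an arbitrary metric $g_N$, and let $\alpha\in H^1(N;\Z)$. Take $X=N\times S^1$, with a circle of length $\ell$, and let $z$ be the product of $\alpha$ with the generator of $H^1(S^1;\Z)$. Then $|z|_g=\ell^{-1/2}|\alpha|_{g_N}$ and $Y_-(g)\le\ell^{1/2}\|R^-_{g_N}\|_{L^2}$. Letting $\ell\to\infty$ in \eqref{eq:main} gives
\[
|\langle\alpha\smile c,[N]\rangle|\le C\,|\alpha|_{g_N}\,\|R^-_{g_N}\|_{L^2}.
\]
As $c$ runs over a basis of $H^2(N)$, this is the bound of \cite{km,stern} for the Thurston norm of $\alpha$, with a constant depending on $N$ in place of the sharp one.
\end{example}

\appendix

\section{Families of $\mu$-bubbles}\label{appendix}

Here we prove Proposition \ref{prop:flux}. We cut down by one coordinate of $\Phi$ at a time. At each stage we choose a hypersurface from a one-parameter family, and the normal speed of the family becomes part of the weight. This use of the speed also appears in \cite{oa1}. In our range of dimensions all the hypersurfaces are smooth.

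\medskip
\noindent\textbf{One cut}

\begin{lemma}\label{lemma:cut}
Let $(Z,g)$ be a closed oriented Riemannian manifold with $3\le\dim Z\le7$. Let $\psi$ and $\Psi$ be smooth functions on $Z$, and let $\zeta$ be a positive continuous function. Let $\kappa:(-T,T)\to\R$ be an increasing diffeomorphism. Suppose that $\pm T$ are regular values of $\Psi$, and put $h=\kappa(\Psi)$ on $U=\{|\Psi|<T\}$.

Then there are $t\in(0,1)$, a closed hypersurface $Z'\subset U$, possibly empty, and a smooth function $\phi>0$ on $Z'$ with the following properties. The hypersurface bounds a domain which contains $\{\Psi\le-T\}$ and is disjoint from $\{\Psi\ge T\}$, and
\begin{gather}
P(g|_{Z'},\psi+\log\phi)\ge P(g,\psi)+(h-t)^2-2|dh|+\frac2\phi\quad\text{on }Z',\label{eq:descent}\\
\int_{Z'}\phi\,\zeta\le\int_Z\zeta.\label{eq:speed}
\end{gather}
The integrals are taken with respect to unweighted Riemannian volume.
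\end{lemma}

\begin{proof}
Let $\Omega_*=\{\Psi<0\}$. For $t\in[0,1]$ consider the functional
\[
\mathcal A_t(\Omega)=\int_{\partial^*\Omega}e^\psi+\int_U(\mathbf 1_\Omega-\mathbf 1_{\Omega_*})(h-t)\,e^\psi
\]
on sets of finite perimeter that agree with $\Omega_*$ outside a compact subset of $U$. It has a minimizer $\Omega_t$, whose boundary is a smooth closed hypersurface in $U$. This is the existence theorem for $\mu$-bubbles in dimensions at most seven \cite{gromov,zhu,chodosh-li}. We recall why no minimizing sequence need approach $\partial U$. The hypersurfaces parallel to $\partial U$ have bounded weighted mean curvature, while $h\to\pm\infty$ as $\Psi\to\pm T$. By the divergence theorem, removing a fixed thin collar of $\{\Psi=T\}$ and adding one of $\{\Psi=-T\}$ does not increase $\mathcal A_t$.

The minimizers are nested. For $t<t'$, submodularity of perimeter gives
\[
\mathcal A_t(\Omega_t\cap\Omega_{t'})+\mathcal A_{t'}(\Omega_t\cup\Omega_{t'})\le\mathcal A_t(\Omega_t)+\mathcal A_{t'}(\Omega_{t'})-(t'-t)\int_{\Omega_t\setminus\Omega_{t'}}e^\psi,
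\]
so $\Omega_t\subset\Omega_{t'}$. In particular, all the boundaries lie in one compact subset of $U$, and $V(t)=\int_{\Omega_t}\zeta$ is non-decreasing. Since $\int_0^1V'\le\int_Z\zeta$, we can fix $t\in(0,1)$ at which $V$ is differentiable and $V'(t)\le\int_Z\zeta$. Let $Z'=\partial\Omega_t$, with outward normal $\nu$, second fundamental form $\II$ and mean curvature $H$. We may assume that $Z'$ is non-empty.

The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
H+\partial_\nu\psi+h=t.
\end{equation}
Under normal variations, the linearization of its left side is
\[
\mathcal L\phi=-\Delta_{Z'}\phi-\langle d\psi,d\phi\rangle_{Z'}-Q\phi+(\partial_\nu h)\phi,\qquad Q=|\II|^2+(\operatorname{Ric}-\nabla^2\psi)(\nu,\nu).
\]
Let $t'\downarrow t$. Since $V$ is continuous at $t$ and $\zeta>0$, the sets $\Omega_{t'}$ converge to $\Omega_t$ in $L^1$. They are almost minimizers of weighted perimeter with uniform constants, and the limit is smooth. By the regularity theory for almost minimizers \cite[Ch.~26]{maggi} and Schauder estimates, $\partial\Omega_{t'}$ is eventually the normal graph over $Z'$ of a function $w_{t'}\ge0$, and $w_{t'}\to0$ smoothly.

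Subtract \eqref{eq:EL} from the corresponding equation for $t'$. The quotient $\phi_{t'}=w_{t'}/(t'-t)$ then satisfies $\mathcal L_{t'}\phi_{t'}=1$, for linear operators $\mathcal L_{t'}$ whose coefficients converge smoothly to those of $\mathcal L$. Moreover
\[
V(t')-V(t)=(1+o(1))\int_{Z'}w_{t'}\zeta,
\]
so $\int_{Z'}\phi_{t'}\zeta\to V'(t)$. Thus the $\phi_{t'}$ are bounded in $L^1$. By elliptic estimates, a subsequence converges smoothly to a function $\phi\ge0$ with
\[
\mathcal L\phi=1,\qquad\int_{Z'}\phi\,\zeta=V'(t).
\]
This gives \eqref{eq:speed}. At a zero of $\phi$ we would have $\mathcal L\phi=-\Delta_{Z'}\phi\le0$. Hence $\phi>0$.

The Gauss equation and the identity $\Delta\psi=\Delta_{Z'}\psi+H\partial_\nu\psi+\nabla^2\psi(\nu,\nu)$ give
\[
P(g|_{Z'},\psi)=P(g,\psi)+(H+\partial_\nu\psi)^2-2Q+|\II|^2.
\]
Adding $\log\phi$ to the weight changes the left side by
\[
-\frac2\phi\bigl(\Delta_{Z'}\phi+\langle d\psi,d\phi\rangle_{Z'}\bigr)+|d\log\phi|^2=\frac2\phi+2Q-2\partial_\nu h+|d\log\phi|^2.
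\]
Together with \eqref{eq:EL}, these two formulas prove \eqref{eq:descent}.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:flux}}

\medskip
\noindent\textbf{Step 1\;\;} We first construct a surface. Choose a compact smooth domain $W\subset M$ whose interior contains $W_0=\{|\Phi|_\infty\le T+1\}$. Let $Z_0$ be the double of $W$. Extend $g$, $\psi$ and $\Phi$ smoothly from $W$ to $Z_0$ in any way. Given $\epsilon>0$, choose a positive continuous function $\zeta$ on $Z_0$ with $\zeta\ge1$ on $E\cap W_0$ and $\int_{Z_0}\zeta\le\Vol(E)+\epsilon$.

We define closed manifolds $Z_0\supset Z_1\supset\dots\supset Z_n$ and positive functions $\phi_k$ on $Z_k$ inductively. By Sard's theorem, choose $s_k\in[-1,1]$ so that $\pm T$ are regular values of $\Phi_k+s_k$ on $Z_{k-1}$. Apply Lemma \ref{lemma:cut} to $Z_{k-1}$, with $\Psi=\Phi_k+s_k$, with weight $\psi+\sum_{j<k}\log\phi_j$, and with $\zeta\prod_{j<k}\phi_j$ in place of $\zeta$. This yields $t_k$, $Z_k$ and $\phi_k$. The lemma applies because $n+2\le7$.

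On $Z_n$ we have $|\Phi|_\infty<T+1$, so $Z_n$ misses $\partial W$. Thus $S=Z_n\cap W$ is a closed oriented surface in $W_0$. Iterating \eqref{eq:speed} gives
\begin{equation}\label{eq:total}
\int_S\mathbf 1_E\,\phi_1\cdots\phi_n\le\Vol(E)+\epsilon.
\end{equation}

\noindent\textbf{Step 2\;\;} We claim that $|\int_SF|=|\Flux(F,\Phi)|$. By Lemma \ref{lemma:cut}, $Z_k$ is the regular zero set of a function on $Z_{k-1}$ which differs from $\Phi_k+s_k$ only on a compact subset of $\{|\Phi_k+s_k|<T\}$. Extend it to a function $\Phi_k'$ on $Z_0$ with the same property. Then $S$ is the regular zero set of $\Phi'|_W$. At each point of $\partial W$ some coordinate has $|\Phi_k|>T+1$, and there $\Phi_k'=\Phi_k+s_k$ has the same sign as $\Phi_k$. So the linear homotopy from $\Phi$ to $\Phi'$ has no zeros on $\partial W$, and the claim follows.

\medskip
\noindent\textbf{Step 3\;\;} Put $\psi'=\psi+\sum_k\log\phi_k$ on $S$. Since $0<t_k<1$, we have $(h_k-t_k)^2\ge\frac12h_k^2-1$. The norm of $dh_k$ does not increase under restriction to $Z_{k-1}$. Iterating \eqref{eq:descent} and applying \eqref{eq:hyp}, we find
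\[
P(g|_S,\psi')\ge K|F|-B\mathbf 1_E+\sum_k\frac2{\phi_k}.
\]
Where $B\mathbf 1_E-\sum_k2/\phi_k$ is positive, the point lies in $E$ and every $\phi_k$ exceeds $1/B$. Therefore
\begin{equation}\label{eq:last}
P(g|_S,\psi')\ge K|F|-B^{n+1}\mathbf 1_E\,\phi_1\cdots\phi_n.
\end{equation}

Let $S'$ be a component of $S$ with $\int_{S'}F\ne0$. As $F$ has integral periods, $\int_{S'}|F|\ge1$. The Gauss--Bonnet theorem and the assumption $K\ge16\pi$ give
\[
\int_{S'}P(g|_S,\psi')=4\pi\chi(S')-\int_{S'}|d\psi'|^2\le8\pi\le\frac K2\int_{S'}|F|.
\]
Integrating \eqref{eq:last} over $S'$, we obtain
\[
\frac K2\,\Bigl|\int_{S'}F\Bigr|\le\frac K2\int_{S'}|F|\le B^{n+1}\int_{S'}\mathbf 1_E\,\phi_1\cdots\phi_n.
\]
Sum over these components, and use Step 2 and \eqref{eq:total}. This gives
\[
K\,|\Flux(F,\Phi)|\le2B^{n+1}(\Vol(E)+\epsilon).
\]
Since $\epsilon$ was arbitrary, the proposition follows.\qed

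\begin{thebibliography}{BCG95}
\small

\bibitem[AL20]{agol-lin} I. Agol and F. Lin, \emph{Hyperbolic four-manifolds with vanishing Seiberg--Witten invariants}, in Characters in low-dimensional topology, Contemp. Math. 760, Amer. Math. Soc., 2020.

\bibitem[Ban93]{banaszczyk} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. 296 (1993), 625--635.

\bibitem[BCG95]{bcg} G. Besson, G. Courtois and S. Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.

\bibitem[CL24]{chodosh-li} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024), 707--740.

\bibitem[Gro23]{gromov} M. Gromov, \emph{Four lectures on scalar curvature}, in Perspectives in scalar curvature, Vol.~1, World Scientific, 2023.

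\bibitem[GL80]{gl} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem[GL98]{gursky-lebrun} M. Gursky and C. LeBrun, \emph{Yamabe invariants and spin$^c$ structures}, Geom. Funct. Anal. 8 (1998), 965--977.

\bibitem[Kat03]{katz} M. Katz, \emph{Four-manifold systoles and surjectivity of period map}, Comment. Math. Helv. 78 (2003), 772--786.

\bibitem[KM97]{km} P. Kronheimer and T. Mrowka, \emph{Scalar curvature and the Thurston norm}, Math. Res. Lett. 4 (1997), 931--937.

\bibitem[LeB95]{lebrun-pol} C. LeBrun, \emph{Polarized 4-manifolds, extremal K\"ahler metrics, and Seiberg--Witten theory}, Math. Res. Lett. 2 (1995), 653--662.

\bibitem[LeB06]{lebrun-convex} C. LeBrun, \emph{Four-manifolds, curvature bounds, and convex geometry}, arXiv:math/0611450.

\bibitem[Mag12]{maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

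\bibitem[Ope26a]{oa1} OpenAI, \emph{An integral scalar curvature bound for real simplicial volume}, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem[Ope26b]{oa2} OpenAI, \emph{Positive scalar curvature forces rational inessentiality}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Per02]{perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[Sca23]{scaduto} C. Scaduto, \emph{Metric stretching and the period map for smooth 4-manifolds}, arXiv:2309.16820.

\bibitem[SY79]{sy} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979), 159--183.

\bibitem[Ste22]{stern} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022), 259--269.

\bibitem[Zhu21]{zhu} J. Zhu, \emph{Width estimate and doubly warped product}, Trans. Amer. Math. Soc. 374 (2021), 1497--1511.

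\end{thebibliography}

\end{document}
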